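\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{problem}{Problem}[section]
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\K{{\mathbb K}}
\def\I{{\mathcal I}}
\def\A{{\mathcal A}}
\def\U{{\mathcal U}}
\def\cL{{\mathcal L}}
\def\cP{{\mathcal P}}
\def\T{{\mathrm T}}
\def\e{{\rm e}}
\def\Id{{\rm Id}}
\def\Tr{\operatorname{Tr}}
\def\diag{\operatorname{diag}}
\def\Proof{\noindent\emph{Proof:} }
\def\QED{\hfill{\bf Q.E.D.}\par\medskip}

\title{A finite-rank proof of the non-commutative Painlev\'e IV equations for Hermite-type matrix orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cafasso and de la Iglesia related the Fredholm determinants of two matrix Hermite kernels to a Riemann-Hilbert problem and to non-commutative Painlev\'e IV equations. We give an elementary proof that covers both kernels at once. The Riemann-Hilbert problem is solved explicitly by inverting one finite Gram matrix, and the formula for the determinant becomes Jacobi's formula. The original statement contains two sign errors, omits a commutator and, for the second kernel, treats a right inverse as a two-sided one. We prove the corrected statement and show that the corrections are necessary.
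\end{abstract}

\section{Introduction}

Let $(h_j)_{j\geq0}$ be the monic Hermite polynomials, so that
$$
\int_\R h_i(x)h_j(x)\e^{-x^2}dx=\eta_j\delta_{ij},\qquad \eta_j:=2^{-j}j!\sqrt\pi .
$$
The Fredholm determinant of their Christoffel-Darboux (CD) kernel on $[s,\infty)$ is the distribution function of the largest eigenvalue in the Gaussian unitary ensemble. Tracy and Widom \cite{TW} showed that it is governed by the fourth Painlev\'e equation. Cafasso and de la Iglesia \cite{CdI} found a matrix counterpart for two families of $(2\times2)$ matrix orthogonal polynomials (MOP) due to Dur\'an and Gr\"unbaum \cite{DG1}. Their main result, Theorems 3.3 and 3.4 of \cite{CdI}, consists of a trace formula for the logarithmic derivative of the determinant, a Lax pair, a coupled system of ODEs and a third-order equation of Painlev\'e IV type.

The proof in \cite{CdI}, the only one we know of, starts from the differential equations of the MOP and derives contour integrals for them. It then passes, by Fourier conjugation and regularized determinants, to an integrable operator in the sense of \cite{IIKS}. The determinant of that operator is identified with an isomonodromic tau function by a theorem of Bertola and Cafasso \cite{BC1}, and the tau function is evaluated by a residue formula. Our aim is to reach the result without any of these steps. Apart from linear algebra, we use only two classical integrals for $h_j$, the Plemelj formula and Liouville's theorem.

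The result has to be amended before it can be proved. In the arXiv version of \cite{CdI}, to which all our references point, several formulas are false as printed. Theorems \ref{thmRH} and \ref{thmPIV} below give every assertion in corrected form, with no additional hypothesis. Remark \ref{compare} lists the changes, and Appendix \ref{app} disproves the printed versions.

Let us fix some notation. We write $J_N:=\diag(N-1,\dots,1,0)$ and $\{A,B\}:=AB+BA$. A scalar added to a matrix stands for that multiple of the identity $I$. A prime denotes $\partial_s$, and $\chi_s$ is the indicator function of $[s,\infty)$. The contour $\gamma$ is a counterclockwise circle centred at the origin, and $\I$ is an upward vertical line to its right. The $+$ side of a contour is its left side.

In Section \ref{SEC2} we obtain the double integral for both kernels from an explicit orthogonal basis and one telescoping sum. Expressions for these MOP in terms of scalar Hermite polynomials go back to \cite{DG2} (see also \cite{BP}), and the summation imitates the familiar scalar one \cite{BH}.

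In Section \ref{SEC3} we solve the Riemann-Hilbert problem by means of the resolvent of the kernel. The idea behind this step is the Marchenko equation of inverse scattering \cite{AKNS}. The closest earlier work is that of Krajenbrink \cite{Kr} and Bothner \cite{Bo}, who solve a Zakharov-Shabat problem through the resolvent of a product of scalar Hankel operators. Bothner's theorem requires symbols in $L^1(\R)$, while one of ours is a matrix polynomial, so we argue directly. Since the rank is finite, no operator estimates are needed. For the scalar Hermite kernel, finite determinants arise from Schlesinger transformations in \cite{BC2}, and the recent finite temperature extension \cite{BCJT} again proceeds through integrable operators.

In Section \ref{SEC31} we derive the differential equations. As in \cite{CdI}, the Lax pair comes from the standard constant-jump argument. A suitable combination of the two Lax matrices turns out to be constant, and this replaces the expansion to third order at infinity used there.

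\section{The two weights and their CD kernels}\label{SEC2}

Fix $n\geq1$, $\nu\in\R$ and $m\in\{1,2\}$. The first example of \cite{CdI} is $m=1$ and the second is $m=2$. The weight is
$$
W(x):=\e^{-x^2}F(x)F(x)^\T,\qquad F(x):=\begin{pmatrix}1&\nu x^m\\0&1\end{pmatrix}.
$$
Let $(P_j)_{j\geq 0}$ be orthonormal MOP for $W$, that is, $\deg P_j=j$ and $\int_\R P_iWP_j^\T dx=\delta_{ij}I$. With $\Phi_j:=\e^{-x^2/2}P_jF$, the CD kernel is
$$
K_n(x,t):=\sum_{j=0}^{n-1}\Phi_j(t)^\T\Phi_j(x).
$$
It defines the operator $(\K_nf)(x):=\int_\R f(t)K_n(x,t)dt$ on row vectors $f\in L^2(\R,\R^2)$, and determinants are taken on this space.

The $2n$ rows of $P_0F,\dots,P_{n-1}F$ form an orthonormal basis, for the scalar weight $\e^{-x^2}$, of the space of polynomial row vectors
$$
\mathcal V:=\{(p,q):\ \deg p<n,\ \ \deg(q-\nu x^mp)<n\}.
$$
Let $\phi(x)$ be a $(2n\times2)$ matrix whose rows form any orthonormal basis of $\mathcal V$. The product $\phi(x)^\T\phi(t)$ does not depend on the basis, so
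\begin{equation}\label{k}
k(x,t):=\e^{-x^2}\phi(x)^\T\phi(t)=\e^{(t^2-x^2)/2}K_n(x,t)^\T .
\end{equation}

Put $D:=mJ_2$, $E:=J_{m+1}$ and
$$
c_\ell:=2^{-m}\ell(\ell-1)\cdots(\ell-m+1),\qquad d_\ell:=1+\nu^2c_\ell .
$$
Thus $c_\ell=\eta_\ell/\eta_{\ell-m}$ for $\ell\geq m$, and $c_\ell=0$ for $0\leq \ell<m$. The constant matrices of \cite{CdI} are, for $m=1$,
$$
B:=\begin{pmatrix}1&-\nu\\ \nu c_n&1\end{pmatrix},\qquad
\hat B:=B^{-1}=\frac1{d_n}\begin{pmatrix}1&\nu\\-\nu c_n&1\end{pmatrix},
$$
and, for $m=2$,
$$
B:=\begin{pmatrix}\dfrac1{d_{n+1}}&\dfrac{n\nu^2}{2d_nd_{n+1}}&-\nu\\[3mm]
\dfrac{\nu c_{n+1}}{d_{n+1}}&-\dfrac{n\nu}{2d_nd_{n+1}}&1\end{pmatrix},\qquad
\hat B:=\begin{pmatrix}1&\nu\\1&\nu\\-\nu c_n/d_n&1/d_n\end{pmatrix}.
$$
Finally, with $\theta(\lambda,x):=\lambda^2-2\lambda x+n\log\lambda$, let
$$
a(\lambda,x):=\e^{\theta(\lambda,x)}\lambda^{-D}\hat B^\T\lambda^{E},\qquad
b(\lambda,x):=\e^{-\theta(\lambda,x)}\lambda^{-E}B^\T\lambda^{D}.
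$$
Both are single-valued for $\lambda\neq0$. The next statement is equivalent to Propositions 2.1 and 2.2 of \cite{CdI}.

\begin{prop}\label{propkernel}
For $m=1,2$ we have
\begin{equation}\label{double}
k(x,t)=\frac2{(2\pi i)^2}\int_\I d\mu\oint_\gamma d\zeta\ \frac{a(\mu,x)\,b(\zeta,t)}{\mu-\zeta}.
\end{equation}
\end{prop}

\Proof
Consider the $2n$ vectors
\begin{gather*}
(h_{\ell-m},0)\quad(m\leq\ell<n),\qquad (0,h_\ell)\quad(0\leq\ell<n),\\
(h_{\ell-m},\nu h_\ell)\quad(\max(m,n)\leq\ell<n+m).
\end{gather*}
They are mutually orthogonal, with squared norms $\eta_{\ell-m}$, $\eta_\ell$ and $\eta_{\ell-m}d_\ell$. They lie in $\mathcal V$, since $\deg(h_\ell-x^mh_{\ell-m})\leq\ell-2<n$. So they can be used in \eqref{k}.

The Rodrigues formula and the generating function give, for $j\geq0$,
\begin{equation}\label{hermite}
\int_\I\e^{\mu^2-2x\mu}\mu^j\frac{d\mu}{2\pi i}=\frac{\e^{-x^2}h_j(x)}{2\sqrt\pi},\qquad
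\oint_\gamma\frac{\e^{-\zeta^2+2t\zeta}}{\zeta^{j+1}}\frac{d\zeta}{2\pi i}=\frac{\sqrt\pi\,h_j(t)}{\eta_j}.
\end{equation}
The second integral vanishes for $j<0$. Writing $\xi:=\mu/\zeta$, we obtain
\begin{equation}\label{sum}
k(x,t)=\frac2{(2\pi i)^2}\int_\I d\mu\oint_\gamma\frac{d\zeta}{\zeta}\ \e^{\mu^2-2x\mu-\zeta^2+2t\zeta}\,
\mu^{-D}\Big(\sum_{\ell=0}^{n+m-1}\xi^\ell C_\ell\Big)\zeta^{D},
\end{equation}
where the $\ell$-th term accounts for the basis vectors labelled $\ell$, and
$$
C_\ell:=I\quad(\ell<n),\qquad C_\ell:=\frac1{d_\ell}\binom1\nu(1,\ \nu c_\ell)\quad(n\leq\ell<n+m).
$$
With $C_{n+m}:=0$, the sum telescopes:
$$
(\xi-1)\sum_{\ell=0}^{n+m-1}\xi^\ell C_\ell=-I+\xi^n\sum_{j=0}^m\xi^j(C_{n+j-1}-C_{n+j})=-I+\xi^n\hat B^\T\xi^EB^\T .
$$
For the last equality, multiply each column of $\hat B^\T$ by the corresponding row of $B^\T$. The first product is $C_{n+m-1}$, and the last is $d_n^{-1}\binom{-\nu c_n}{1}(-\nu,1)=I-C_n$. For $m=2$ the middle one is $C_n-C_{n+1}$, because $c_{n+1}-c_n=n/2$.

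Now $\zeta(\xi-1)=\mu-\zeta$. The term $-I$ contributes nothing to \eqref{sum}, since its integrand is analytic inside $\gamma$. The other term gives \eqref{double}.
\QED

\section{The Riemann-Hilbert problem and non-commutative Painlev\'e IV}\label{SEC3}

From now on, square matrices of size $m+3$ are split into blocks of sizes $2$ and $m+1$. The following is Problem 3.1 of \cite{CdI} for our two kernels.\footnote{In \cite{CdI}, $\gamma$ is a loop from $-\infty$ around the origin. One passes from the circle to the loop by multiplying $\Gamma$ by the jump matrix in the region between them. As $b$ has Gaussian decay there, the coefficients $\Gamma_j$ do not change, and neither do the Lax matrices below. For $m=2$ we take the jump on $\gamma$ from Problem 3.1 of \cite{CdI}; in Theorem 3.4 there, the two diagonal exponents are interchanged, so that the sizes do not match.}

\begin{problem}\label{RH}
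Given $s\in\R$, find $\Gamma(\lambda)$, analytic on $\C\setminus(\gamma\cup\I)$ with continuous boundary values, such that
$$
\Gamma_+=\Gamma_-\begin{pmatrix}I&-a(\lambda,s)\\0&I\end{pmatrix}\ \text{ on }\I,\qquad
\Gamma_+=\Gamma_-\begin{pmatrix}I&0\\b(\lambda,s)&I\end{pmatrix}\ \text{ on }\gamma,
$$
and $\Gamma(\lambda)\sim I+\Gamma_1\lambda^{-1}+\Gamma_2\lambda^{-2}+\cdots$ as $\lambda\to\infty$.
\end{problem}

The jumps have determinant one. By Liouville's theorem, any solution has $\det\Gamma\equiv1$, hence $\Tr\Gamma_1=0$, and there is at most one solution.

To construct it, we introduce the $(2n\times 2n)$ Gram matrix
$$
M(s):=\int_{-\infty}^s\e^{-x^2}\phi(x)\phi(x)^\T dx=I-\int_s^\infty\e^{-x^2}\phi(x)\phi(x)^\T dx .
$$
It is positive definite for every real $s$, because the rows of $\phi$ are linearly independent polynomials. We also set
\begin{gather*}
R(x,t):=\e^{-x^2}\phi(x)^\T M(s)^{-1}\phi(t),\\
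\alpha(x):=\int_\I a(\mu,x)\frac{d\mu}{2\pi i},\qquad \beta(x):=\oint_\gamma b(\zeta,x)\frac{d\zeta}{2\pi i}.
\end{gather*}
By \eqref{hermite}, $\e^{x^2}\alpha(x)$ and $\beta(x)$ are real matrix polynomials.

\begin{theorem}\label{thmRH}
Problem \ref{RH} has a unique solution for every $s\in\R$. It depends analytically on $s$, and $(\Gamma_1)_{11}=\frac12R(s,s)$,
\begin{equation}\label{Gamma1}
(\Gamma_1)_{12}=\alpha(s)+\int_s^\infty R(s,x)\alpha(x)dx,\qquad
(\Gamma_1)_{21}=-\beta(s)-\int_s^\infty\beta(x)R(x,s)dx .
\end{equation}
Moreover,
\begin{equation}\label{trace}
\partial_s\log\det(\Id-\chi_s\K_n)=\Tr(\Gamma_1)_{11}-\Tr(\Gamma_1)_{22}.
\end{equation}
\end{theorem}

\Proof
Let $e_1,e_2$ be the two block columns of the identity. The definition of $M$ gives $\int_s^\infty R(x,\tau)k(\tau,t)d\tau=R(x,t)-k(x,t)$. Therefore the matrix polynomial
$$
g(t):=-\tfrac12e_1R(s,t)+e_2\Big(\beta(t)+\int_s^\infty\beta(x)R(x,t)dx\Big)
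$$
satisfies
\begin{equation}\label{marchenko}
g(t)=e_2\beta(t)-\tfrac12e_1k(s,t)+\int_s^\infty g(x)k(x,t)dx .
\end{equation}
Define successively
\begin{align*}
X_0(\mu)&:=e_1-2\int_s^\infty g(x)\e^{-2(x-s)\mu}dx\qquad(\operatorname{Re}\mu>0),\\
Y(\lambda)&:=e_2-\int_\I\frac{X_0(\mu)a(\mu,s)}{\mu-\lambda}\frac{d\mu}{2\pi i},\qquad
X(\lambda):=e_1+\oint_\gamma\frac{Y(\zeta)b(\zeta,s)}{\zeta-\lambda}\frac{d\zeta}{2\pi i}.
\end{align*}
We claim that $\Gamma:=(X,Y)$ is the solution. By the Plemelj formula, its only jumps are $X_+-X_-=Yb$ on $\gamma$ and $Y_+-Y_-=-X_0a$ on $\I$. These are the required jumps provided that $X=X_0$ on $\I$.

Since $\e^{-2(x-s)\mu}a(\mu,s)=a(\mu,x)$, we have
\begin{equation}\label{Xa}
X_0(\mu)a(\mu,s)=e_1a(\mu,s)-2\int_s^\infty g(x)a(\mu,x)dx .
\end{equation}
Insert this in the definition of $Y$ and use \eqref{double}. Then $\frac1{2\pi i}\oint_\gamma Y(\zeta)b(\zeta,t)d\zeta$ becomes the right-hand side of \eqref{marchenko}, so
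\begin{equation}\label{Yb}
\oint_\gamma Y(\zeta)b(\zeta,t)\frac{d\zeta}{2\pi i}=g(t).
\end{equation}
For $\mu\in\I$ and $\zeta\in\gamma$ we have $\operatorname{Re}(\mu-\zeta)>0$, and hence
$$
\frac{b(\zeta,s)}{\zeta-\mu}=-2\int_s^\infty\e^{-2(t-s)\mu}b(\zeta,t)dt .
$$
Together with \eqref{Yb}, this gives $X(\mu)=X_0(\mu)$. All the integrals converge absolutely.

The block $X$ is analytic at infinity. The density of $Y$ is analytic for $\operatorname{Re}\mu>0$ and has Gaussian decay in vertical strips, because $X_0$ is a polynomial in $1/\mu$. So $\I$ can be shifted away from $\lambda$, and expanding the Cauchy kernel gives the asymptotic series uniformly in all directions. Everything is analytic in $s$ near the real axis, with locally uniform bounds, so the series can be differentiated termwise in $s$ and $\lambda$.

By \eqref{Yb} and \eqref{Xa}, the block columns of $\Gamma_1$ are $-g(s)$ and $e_1\alpha(s)-2\int_s^\infty g(x)\alpha(x)dx$. This proves the three formulas for its blocks.

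Finally, $\K_n$ is the orthogonal projection onto the span of the rows of $\e^{-x^2/2}\phi(x)$. Hence $\det(\Id-\chi_s\K_n)=\det M(s)$, and Jacobi's formula gives
$$
\partial_s\log\det M=\Tr\big(M^{-1}\e^{-s^2}\phi(s)\phi(s)^\T\big)=\Tr R(s,s)=2\Tr(\Gamma_1)_{11}.
$$
As $\Tr\Gamma_1=0$, this is \eqref{trace}.
\QED

\subsection{The Lax pair and the Painlev\'e equations}\label{SEC31}

Let
$$
T(\lambda):=\diag\Big(\tfrac12\theta(\lambda,s)-D\log\lambda,\ -\tfrac12\theta(\lambda,s)-E\log\lambda\Big),
$$
and introduce the unknowns
$$
z:=-(\Gamma_1)_{11}',\qquad y:=-2(\Gamma_1)_{12},\qquad r:=2(\Gamma_1)_{21}.
$$
For $(2\times2)$ matrix functions $u$ and $f$ of $s$, we abbreviate
\begin{align*}
\cP(u)&:=u'''+[u'',u]-4(n+1+s^2)u'-2\big(\{u',u^2\}+uu'u\big)\\
&\qquad+6s\{u',u\}+4u(u-s),\\
\cL(f)&:=(f'-2uf)'+2sf'.
\end{align*}
For scalar $u$, the equation $\cP(u)=0$ is the derived Painlev\'e IV equation. Indeed, $u\cP(u)$ is then the derivative of $uu''-\frac12(u')^2-\frac32u^4+4su^3-2(s^2+n+1)u^2$.

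\begin{theorem}\label{thmPIV}
\emph{(a)} For all $s\in\R$ we have $yr=2z$, and $\Psi:=\Gamma\e^{T}$ satisfies $\partial_\lambda\Psi=\A\Psi$ and $\partial_s\Psi=\U\Psi$, where
\begin{gather*}
\A=\begin{pmatrix}\lambda-s&y\\r&s-\lambda\end{pmatrix}+\frac S\lambda,\qquad
\U=\begin{pmatrix}-\lambda&-y\\-r&\lambda\end{pmatrix},\\
S=\begin{pmatrix}\frac n2-z-D&-\frac12y'-sy\\[1mm] \frac12r'-sr&\frac12ry-\frac n2-E\end{pmatrix}.
\end{gather*}
The compatibility condition gives
\begin{align}
y''&=-2sy'-2(n+1)y+2yry+2(Dy-yE),\label{eqy}\\
r''&=\phantom{-}2sr'-2(n-1)r+2ryr+2(rD-Er).\label{eqr}
\end{align}

\noindent\emph{(b)} Outside a discrete set of values of $s$, the matrix $y$ has rank two. On an interval avoiding this set, let $y^\dagger$ be any smooth right inverse of $y$, and put
\begin{gather*}
u:=y'y^\dagger+2s,\qquad \Pi:=I-y^\dagger y,\\
V:=2D-2yEy^\dagger+y'\Pi(y^\dagger)',\qquad Z:=2[z,D]+(y'\Pi r)'.
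\end{gather*}
Then
\begin{equation}\label{system}
\left\{\begin{aligned}
u'&=-u^2+2su+4z-2n+V,\\
z''&=2u'z+2uz'-2sz'+Z,
\end{aligned}\right.
\end{equation}
and $u$ satisfies the non-commutative derived Painlev\'e IV equation
\begin{equation}\label{PIV}
\cP(u)-\cL(V)=4Z .
\end{equation}

\noindent\emph{(c)} For $m=1$ we have $y^\dagger=y^{-1}$, $V=2[J_2,y]y^{-1}$, $Z=2[z,J_2]$, $r=2y^{-1}z$ and
$$
S=\begin{pmatrix}\frac n2-z-J_2&-\frac12uy\\[1mm] y^{-1}z'-y^{-1}uz&y^{-1}zy-\frac n2-J_2\end{pmatrix}.
$$
\end{theorem}

\begin{remark}\label{compare}\rm
The variables $y,z,u$ are those of \cite{CdI}, and for $m=1$ so is the Lax pair. Theorems 3.3 and 3.4 of \cite{CdI} differ from ours in four places.
\begin{enumerate}
\item The right-hand side of \eqref{trace} has the opposite sign there.
\item The term $2[z,D]$ is absent. In that proof, a commutator with $J_2$ is dropped on taking the $(1,1)$ block of the $\lambda^{-2}$ identity.
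\item The third-order equation is printed as $\cP(u)+\cL(V)=0$.
\item For $m=2$, the Lax pair is written as in (c) with $y^\dagger=y^\T(yy^\T)^{-1}$ in place of $y^{-1}$, and the terms containing $\Pi$ are absent.
\end{enumerate}
A system of the same shape as \eqref{eqy}--\eqref{eqr}, with other coefficients, appears in Section 3.1.1 of \cite{CdI}.
\end{remark}

\noindent\emph{Proof of Theorem \ref{thmPIV}:}
(a) Put $\sigma:=\diag(I_2,-I_{m+1})$, $\Theta:=\frac n2\sigma-\diag(D,E)$ and $Q:=[\Gamma_1,\sigma]=\left(\begin{smallmatrix}0&y\\r&0\end{smallmatrix}\right)$. Then
$$
T'=-\lambda\sigma,\qquad \lambda\partial_\lambda T+(\lambda-s)T'=\Theta .
$$
The jumps of $\Psi$ depend on neither $\lambda$ nor $s$. So $\U:=\Psi'\Psi^{-1}$ and $\A:=(\partial_\lambda\Psi)\Psi^{-1}$ have no jumps. Since $\Gamma$ is analytic and invertible at the origin, $\U$ and $\lambda\A$ are entire. At infinity,
\begin{align*}
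\U&=(\Gamma'-\lambda\Gamma\sigma)\Gamma^{-1}=-\lambda\sigma-Q+O(\lambda^{-1}),\\
\lambda\A+(\lambda-s)\U&=\big(\lambda\partial_\lambda\Gamma+(\lambda-s)\Gamma'+\Gamma\Theta\big)\Gamma^{-1}=\Gamma_1'+\Theta+O(\lambda^{-1}).
\end{align*}
By Liouville's theorem both error terms vanish, and therefore
$$
\U=-\lambda\sigma-Q,\qquad \A=(\lambda-s)\sigma+Q+\lambda^{-1}S,\qquad S=\Gamma_1'+\Theta-sQ .
$$
The formula for $\U$ says that $\Gamma'=\lambda[\Gamma,\sigma]-Q\Gamma$. A commutator with $\sigma$ has zero diagonal blocks, so $\Gamma_1'$ and $-Q\Gamma_1$ have the same diagonal blocks. Thus $(\Gamma_1)_{11}'=-\frac12yr$ and $(\Gamma_1)_{22}'=\frac12ry$. This proves $yr=2z$ and the stated form of $S$.

The residue at $\lambda=0$ of the compatibility condition $\A'-\partial_\lambda\U=[\U,\A]$ is $S'=[S,Q]$. Its off-diagonal blocks are
$$
-(\tfrac12y'+sy)'=ny-yry-Dy+yE,\qquad (\tfrac12r'-sr)'=ryr-nr+rD-Er ,
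$$
which are \eqref{eqy} and \eqref{eqr}.

(b) Call a function \emph{negligible} if it and each of its derivatives is $O(s^C\e^{-s^2})$, for some $C$, as $s\to+\infty$. The matrix $M-I$ is negligible, so \eqref{hermite} and \eqref{Gamma1} give
\begin{equation}\label{asy}
-\sqrt\pi\,\e^{s^2}y=H(s)+\text{negligible},\qquad H_{ij}:=\hat B_{ji}\,h_{n-D_{ii}+E_{jj}} .
\end{equation}
(The only negative index that can occur has coefficient zero.) The last two rows of $\hat B$ are independent, so the minor formed by the last two columns of $H$ is a nonzero polynomial. The same minor of $y$ is thus a nonzero analytic function, and its zeros are isolated.

Differentiating $yy^\dagger=I$ gives $y(y^\dagger)'=-y'y^\dagger$. Inserting $I=\Pi+y^\dagger y$ between $y'$ and $(y^\dagger)'$, we find
$$
u'=2+y''y^\dagger+y'\Pi(y^\dagger)'-(u-2s)^2 .
$$
By \eqref{eqy}, $y''y^\dagger=-2s(u-2s)-2(n+1)+4z+2D-2yEy^\dagger$. This proves the first equation of \eqref{system}.

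Next, multiply \eqref{eqr} on the left by $y$, multiply \eqref{eqy} on the right by $r$, and subtract:
$$
(yr'-y'r)'=4sz'+8z+4[z,D].
$$
Here $yr'-y'r=2z'-2y'r$ and $y'r=2(u-2s)z+y'\Pi r$. Substituting gives $\cL(z)=Z$, which is the second equation of \eqref{system}.

The first equation says that $w:=u'+u^2-2su+2n$ equals $4z+V$. Hence $\cL(w)=4Z+\cL(V)$. Inserting
$$
w'=u''+\{u,u'\}-2u-2su',\qquad w''=u'''+\{u,u''\}+2(u')^2-4u'-2su''
$$
in $\cL(w)=w''-2u'w-2(u-s)w'$ gives $\cL(w)=\cP(u)$. This proves \eqref{PIV}.

(c) Here $D=E=J_2$ and $\Pi=0$. Substitute $r=2y^{-1}z$ and $y'=(u-2s)y$ in (a) and (b).
\QED

\begin{remark}\rm
As intended in \cite{CdI}, \eqref{PIV} can be read as an equation for $y$ alone. The first equation of \eqref{system} eliminates $z$, which settles the case $m=1$.

For $m=2$, \eqref{hermite} shows that the first row of $\beta(x)$ is $\kappa\e^{x^2}$ times the transposed second column of $\alpha(x)$, where $\kappa:=2\pi/(\eta_{n-1}d_{n+1})$. Also $\e^{x^2}R(x,s)=\e^{s^2}R(s,x)^\T$. By \eqref{Gamma1}, the first row of $r$ is therefore $\kappa\e^{s^2}y_2^\T$, where $y_j$ is the $j$-th column of $y$. Take for $y^\dagger$ the matrix $(y_2,y_3)^{-1}$ with a zero row added on top. Then only the first column $\Pi_1$ of $\Pi$ is nonzero, and
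$$
V=4J_2-2yJ_3y^\dagger,\qquad Z=4[z,J_2]+\kappa\big(\e^{s^2}y'\,\Pi_1\,y_2^\T\big)'.
$$
With this right inverse, $V$ has exactly the form given in \cite{CdI}, and $r$ no longer appears.
\end{remark}

\section{Concluding remarks}

Theorem \ref{thmRH} rests on having two descriptions of one kernel. The Gram form \eqref{k} gives the determinant and the resolvent, while the double integral \eqref{double} turns the resolvent into the solution of the Riemann-Hilbert problem. Positivity of $M(s)$ shows in addition that $y$, $r$ and $z$ have no poles on the real axis, and \eqref{Gamma1} expresses them through polynomials, Gaussians and the error function.

Neither Theorem \ref{thmRH} nor part (a) of Theorem \ref{thmPIV} depends on the particular entries or sizes of $B$ and $\hat B$. Their proofs would apply to the $(N\times N)$ families of \cite{DG1}, given the double integrals conjectured for them in \cite{CdI}. We have not addressed those conjectures.

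\appendix
\section{Why the corrections are needed}\label{app}

The following shows that none of the four points in Remark \ref{compare} can be left as printed. The functions involved are analytic in $s$ away from poles, so an identity that fails as $s\to+\infty$ fails on every interval.

\begin{prop}
\begin{enumerate}
\item Both sides of \eqref{trace} are strictly positive.
\item If $m=1$ and $\nu\neq0$, then $[z,D]\not\equiv0$.
\item If $m=1$ and $\nu\neq0$, then $\cP(u)+\cL(V)\not\equiv0$.
\item If $m=2$ and $y^\dagger=y^\T(yy^\T)^{-1}$, then $S_{12}\not\equiv-\frac12uy$ and $y'\Pi(y^\dagger)'\not\equiv0$.
\end{enumerate}
\end{prop}

\Proof
1. Both sides equal $\e^{-s^2}\Tr\big(\phi(s)^\T M^{-1}\phi(s)\big)$. Here $M>0$, and $\phi(s)\neq0$ because $(0,1)\in\mathcal V$.

2. The basis in Proposition \ref{propkernel} gives
$$
\e^{s^2}R(s,s)_{12}=\frac{\nu h_{n-1}(s)h_n(s)}{\eta_{n-1}d_n}+\text{negligible}.
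$$
So $R(s,s)_{12}$ is not constant, and $[z,D]_{12}=-z_{12}=\frac12\big(R(s,s)_{12}\big)'\not\equiv0$.

3. By \eqref{asy}, up to negligible terms $u$ and $V$ are the rational functions $H'H^{-1}$ and $2D-2HDH^{-1}$. We have $H=s^ns^{-D}\big(\hat B^\T+O(s^{-2})\big)s^D$ and $\hat B^\T DB^\T=C_n$. Hence
$$
u=s^{-D}O(s^{-1})s^D,\qquad V=2s^{-D}\big(D-C_n+O(s^{-2})\big)s^D .
$$
It follows that $V_{21}=-2\nu s/d_n+O(s^{-1})$ and $(uV)_{21}=O(1)$. These estimates can be differentiated, so $\cL(V)_{21}=-4\nu s/d_n+O(s^{-1})$. By \eqref{PIV}, $\cP(u)+\cL(V)=2\cL(V)+8[z,D]$. This is unbounded, since $z$ is negligible.

4. We have $S_{12}+\frac12uy=-\frac12y'\Pi$. Suppose that $y'\Pi=0$ on an interval, that is, $y'=(u-2s)y$. Choose a nonzero $v\in\R^3$ with $yv=0$ at one point of the interval. The linear equation forces $yv=0$ on the interval, hence on $\R$, and \eqref{asy} gives $Hv=0$. The first row of $Hv$ is $v_1h_n+v_2h_{n-1}$ plus a term of lower degree, so $v_1=v_2=0$. The second row is then $v_3h_n/d_n$, so $v=0$, a contradiction. Thus $y'\Pi\not\equiv0$.

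Finally, $\Pi$ is a real symmetric projection with $\Pi y^\T=0$. Therefore
$$
y'\Pi(y^\dagger)'=(y'\Pi)(y'\Pi)^\T(yy^\T)^{-1}\not\equiv0 .
$$
\QED

\end{document}
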